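\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{MF(J,\ell)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{Dimer Models of Arbitrary Genus and Hochschild Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

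\begin{abstract}
Let $J$ be the Jacobi algebra of a zigzag consistent dimer in a surface of any positive genus, and let $\ell$ be its potential. We prove that the matrix factorizations attached to the arrows split-generate the category $MF(J,\ell)$, and that the two kinds of Hochschild (co)homology of this category agree. This answers a question of Bocklandt and proves a conjecture of Wong. We compute the Hochschild cohomology ring and identify it, as a Batalin--Vilkovisky algebra, with the symplectic cohomology of the mirror surface. In genus at least two we also compute the Hochschild cohomology of $J$. No perfect matching is assumed to exist.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A dimer model is a quiver $\Q$ drawn on a closed oriented surface $\Sigma$ so that every face is bounded by an oriented cycle. Its Jacobi algebra $J$ identifies the two ways of completing an arrow to a face, and the boundaries of the faces define a central element $\ell$. If $\Q$ is zigzag consistent, then $J$ is Calabi--Yau of dimension $3$ \cite{Davison}. On a torus, $J$ is a noncommutative resolution of a toric threefold and can be studied through its center. In higher genus, $J$ is not Noetherian and its center is only $\C[\ell]$.

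The pair $(J,\ell)$ is a mirror of a punctured surface $S$, whose punctures correspond to the zigzag cycles $Z_1,\dots,Z_K$ of $\Q$. Each arrow $a$ gives both an arc in $S$ and a matrix factorization $M_a$ of $\ell$. The $M_a$ form a full subcategory $mf(\Q)$ of the differential $\Z/2$-graded category $\M$ of all matrix factorizations. The following theorem is due to Bocklandt for dimers with a perfect matching. The general case is treated in \cite[\S10]{CHL}; see also \cite{BvdKmirror}.

\begin{thm}[\cite{Boc16,CHL}]\label{mirror}
Suppose $\Q$ is zigzag consistent. Then $mf(\Q)$ is $A_\infty$-quasi-isomorphic to the full subcategory on these arcs of the wrapped Fukaya category $\cW(S)$, and the arcs generate $\cW(S)$.
\end{thm}

Wong \cite[Theorems 1.2 and 1.3]{Wong} computed $HH^*(J)$ and the compactly supported Hochschild cohomology $HH^*_c(\M)$ when $\Sigma$ is a torus. Also for the torus, Cho, Hong, Jin and Lee \cite{CHJL} proved that $HH^*_c(\M)$ is isomorphic as a ring to the symplectic cohomology $SH^*(S)$. The ordinary Hochschild cohomology of the subcategory $mf(\Q)$ is accessible through Theorem \ref{mirror} and the results of \cite{Gan12,BvdK,vdK}. This does not determine either kind of Hochschild cohomology of $\M$, for two reasons.

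First, one needs to know that $mf(\Q)$ generates. On the torus this follows from commutative geometry (see \cite[Theorem 3.3]{BocToric}), but for higher genus Bocklandt leaves it as a question in \cite[\S1]{Boc16}. Second, the two kinds of Hochschild cohomology can differ \cite{PP}. Wong conjectures in \cite[\S2.9]{Wong} that $mf(\Q)$ generates and that the two kinds agree. Our first result proves both statements, with generation understood, as usual, up to direct summands.

\begin{thm}\label{generation}
Suppose $\Q$ is a zigzag consistent dimer in a surface of genus $g\geq1$. Then $mf(\Q)$ split-generates $\M$, and the natural maps
\[
HH^*_c(\M)\longrightarrow HH^*(\M),\qquad HH_*(\M)\longrightarrow HH_*^{BM}(\M)
\]
are isomorphisms.
\end{thm}

We then compute this cohomology, with its cup product, directly from the dimer. The proof does not use Theorem \ref{mirror}.

\begin{thm}\label{main}
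Suppose $\Q$ is a zigzag consistent dimer in a surface of genus $g\geq1$. The algebra $\cH:=HH^*_c(\M)\cong HH^*(\M)$ is given by
\begin{align*}
\cH^{\ev}&\cong\C[x_1,\dots,x_K]/(x_ix_j\mid i\neq j),\\
\cH^{\od}&\cong H^1(S,\C)\oplus\bigoplus_{1\le j\le K,\ n\geq1}\C\,y_{j,n}.
\end{align*}
The product of two odd classes is zero, and for $\alpha\in H^1(S,\C)$ we have
\[
x_j\,\alpha=\langle\alpha,Z_j\rangle\,y_{j,1},\qquad x_i\,y_{j,n}=\delta_{ij}\,y_{j,n+1}.
\]
\end{thm}

Here $\dim H^1(S,\C)=2g^\vee+K-1$, where $g^\vee$ is the genus of $S$, so for $g=1$ the underlying vector space is the one found by Wong. Combining our results with Theorem \ref{mirror} and work of Ganatra gives open and closed string mirror symmetry for the whole category.

\begin{cor}\label{BV}
For every zigzag consistent dimer, $\M$ is Morita equivalent to $\cW(S)$, and $HH^*_c(\M)\cong SH^*(S)$ as Batalin--Vilkovisky algebras.
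\end{cor}

Finally, we compute the Hochschild cohomology of $J$ in the genera not covered by \cite{Wong}. Put $\Lambda=\C[\ell]$. Let $b=2g+1$ if $\Q$ has equally many positive and negative faces, and $b=2g$ otherwise.

\begin{thm}\label{jacobi}
Suppose $\Q$ is a zigzag consistent dimer in a surface of genus $g\geq2$. Let $[\gamma]$ run over the nontrivial conjugacy classes of $\pi_1(\Sigma)$, and put $N=\bigoplus_{1\le j\le K,\,n\geq1}\Lambda/\ell\Lambda$. As $\Lambda$-modules,
\begin{align*}
HH^0(J)&\cong\Lambda, &
HH^1(J)&\cong\Lambda^b\oplus\bigoplus_{[\gamma]}\Lambda,\\
HH^2(J)&\cong\Lambda^b\oplus\bigoplus_{[\gamma]}\Lambda^2\oplus N, &
HH^3(J)&\cong\Lambda\oplus\bigoplus_{[\gamma]}\Lambda\oplus N\oplus(\Lambda/\ell\Lambda)^{\#\Q_0-1}.
\end{align*}
\end{thm}

The proof also gives the Batalin--Vilkovisky (BV) operator on the summands indexed by $[\gamma]$ and on $N$. We do not compute the cup product on $HH^*(J)$.

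The main tool is a resolution of the diagonal bimodule of $J$ indexed by the cells of $\Sigma$ (Theorem \ref{resolution}). Each cell contributes the path algebra of an oriented cycle. In the presence of the curvature $\ell$ the vertices contribute nothing, and what remains is a Mayer--Vietoris sequence over a spine of $S$. Ishii and Ueda \cite{IU} observed that $(J,\ell)$ is a colimit of curved algebras over the dimer graph, and asked how this relates to Kontsevich's description of Fukaya categories by sheaves on skeleta. Our resolution is a homological form of their observation.

\subsection{Structure of the paper}

Section 2 recalls the background and proves two lemmas on minimal paths. Section 3 constructs the resolution and proves Theorem \ref{generation}. Theorem \ref{main} and Corollary \ref{BV} are proved in Section 4. In Section 5 we deduce Theorem \ref{jacobi} from the computation for matrix factorizations, reversing the order of \cite{Wong}, and give examples.

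\section{Preliminaries}

\subsection{Notation and conventions}

We work over $\C$. An arrow $a$ has tail $t(a)$ and head $h(a)$, and paths are composed from left to right. Quotients of path algebras are also regarded as linear categories whose objects are the vertices, and Hochschild complexes are formed accordingly. We write $\tS$ for the universal cover of $\Sigma$ and $\tQ$ for the lifted quiver. The group $\pi_1=\pi_1(\Sigma)$ acts on both by deck transformations.

\subsection{Dimer models}

A \textbf{dimer} is a finite quiver $\Q$ embedded in $\Sigma$ whose complementary regions are disks bounded by oriented cycles of length at least $3$. Its sets of vertices, arrows and faces are $\Q_0,\Q_1,\Q_2$. A face is positive or negative according to the orientation of its boundary, and every arrow $a$ lies in one face of each sign. Write their boundaries as $aR_a^+$ and $aR_a^-$. The \textbf{Jacobi algebra} is
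\[
J=\C\Q/(R_a^+-R_a^-\mid a\in\Q_1).
\]
We denote the common class of $R^\pm_a$ by $\bar a$. All face boundaries based at a vertex have the same class, and the sum of these classes over $\Q_0$ is the central element $\ell$. The classes of paths form a basis of $J$. We call such a class a path, and speak of a \textbf{representative} when we mean a sequence of arrows.

A \textbf{corner} is a pair of consecutive arrows in the boundary of a face. A \textbf{zigzag flow} is a bi-infinite sequence of arrows of $\tQ$ whose consecutive pairs are corners of positive and negative faces in alternation. The first arrow of a positive corner is a \textbf{zig} of the flow, and the first arrow of a negative corner is a \textbf{zag}. Every corner lies on one flow, and every arrow is a zig of one flow and a zag of one flow. The flows project to the \textbf{zigzag cycles} $Z_1,\dots,Z_K$. The dimer is \textbf{zigzag consistent} if the two zigzag rays that start at any arrow of $\tQ$ have no other arrow in common. \emph{From now on, $\Q$ is zigzag consistent and $g\geq1$.}

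\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 5.5]{Boc12} The map $J\to J[\ell^{-1}]$ is injective.
\item \cite{Davison} The algebra $J$ is Calabi--Yau of dimension $3$. The standard complex $\mathbb P$ of projective bimodules, with generators indexed by the vertices, the arrows, the relations and again the vertices, is a self-dual resolution of $J$.
\end{enumerate}
\end{thm}

By (2), capping with a volume class $\omega_0\in HH_3(J)$ is an isomorphism $HH^i(J)\cong HH_{3-i}(J)$ \cite{VdB,VdBV}.

Let $G$ be the graph dual to $\Q$. It has a node for every face and an edge for every arrow, which we orient from the negative to the positive face. Order the edges at each node as the arrows are ordered along the face. The \textbf{mirror surface} $S$ is the open thickening of this ribbon graph. Each zigzag cycle is a closed walk in $G$ around one puncture of $S$. For $\alpha\in H^1(S,\C)=H^1(G,\C)$, the number $\langle\alpha,Z_j\rangle$ is the sum of the values of $\alpha$ on the zigs of $Z_j$ minus the sum on the zags.

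\subsection{Minimal paths and matchings}

In $J[\ell^{-1}]$ all arrows are invertible, so homotopic paths differ by a power of $\ell$. The relations have length at least $2$, so a nontrivial path never equals a vertex. Together with Theorem \ref{known}(1), this shows that a nontrivial closed path in $\tQ$ equals $\ell^k$ for a unique $k\geq1$. Any two vertices $u,v$ of $\tQ$ are joined by paths in both directions. It follows that the paths from $u$ to $v$ are the distinct elements $\ell^km_{uv}$, $k\geq0$, for a unique \textbf{minimal path} $m_{uv}$.

A representative of a minimal path visits no vertex twice, and its subpaths are minimal. Proper subpaths of a face boundary are minimal, so the faces of $\tQ$ are embedded. Define $\kappa(u,v,w)\geq0$ by
\[
m_{uv}m_{vw}=\ell^{\kappa(u,v,w)}m_{uw}.
\]

Call an arrow $c$ \textbf{$u$-tight} if $m_{u,t(c)}c$ is minimal, and let $\PM_u$ be the set of the other arrows. The numbers $\kappa(u,t(c),h(c))$ add up to $1$ around every face. Hence $\PM_u$ contains exactly one arrow of every face of $\tQ$. (These infinite perfect matchings appear in \cite{MR}.) A path from $u$ is minimal if and only if all its arrows are $u$-tight. In particular, all arrows starting at $u$ are $u$-tight, and no arrow ending at $u$ is.

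The first part of the next lemma, and its proof by winding numbers, go back to Davison \cite{Davison}.

\begin{lem}\label{tight}
Let $u,v$ be vertices of $\tQ$.
\begin{enumerate}
\item Some $u$-tight arrow starts at $v$.
\item Let $c$ be a $u$-tight arrow starting at $v$. If the arrows preceding $c$ in its two faces are $u$-tight, then $c$ is the only $u$-tight arrow starting at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are clear for $v=u$, so let $v\neq u$. Incoming and outgoing arrows alternate around $v$.

(1) Suppose all outgoing arrows lie in $\PM_u$. Then every incoming arrow $b$ is tight, so no representative of $m_{u,t(b)}$ visits $v$. These representatives are related by substitutions $R_c^+\leftrightarrow R_c^-$, and every vertex of the two faces of such a substitution lies on one of the two paths involved. Thus the representatives are homotopic in $\tS\setminus\{v\}$. Continuing along $b$ as far as a small circle around $v$, we obtain a well-defined homotopy class $p_b$ of paths in $\tS\setminus\{v\}$.

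Let $b,b'$ be the two neighbors of an outgoing arrow $c$. The paths $m_{u,h(c)}R_c^\pm$ are minimal and end in $b$ and $b'$. So $p_{b'}$ is $p_b$ followed by the arc of the circle that crosses $c$. Going once around $v$, we find that the circle is contractible in $\tS\setminus\{v\}$, a contradiction.

(2) Every tight incoming arrow is the last arrow of a representative of $m_{uv}$. A substitution changes the last arrow only if it exchanges final segments $R^\pm_{c'}$ with $t(c')=v$. In that case $c'\in\PM_u$, and the last arrow passes from one neighbor of $c'$ to the other. Hence the two neighbors of $c$ are linked by steps across outgoing arrows in $\PM_u$. Since $c\notin\PM_u$, these steps cross every other outgoing arrow.
\end{proof}

An arrow $a$ of $\tQ$ has two \textbf{backward rays} $b_0=a,b_1,b_2,\dots$, obtained by following its two zigzag flows in reverse. Thus each $(b_{i+1},b_i)$ is a corner. The next lemma is a combinatorial version of Bocklandt's description of the morphisms of $mf(\Q)$ by zigzag paths \cite{Boc16}.

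\begin{lem}\label{rays}
Let $a:u\to u'$ be an arrow of $\tQ$, and let $U=\{w\mid\kappa(u,u',w)=0\}$.
\begin{enumerate}
\item The arrows entering $U$ are those of $\PM_{u'}\setminus\PM_u$, and the arrows leaving $U$ are those of $\PM_u\setminus\PM_{u'}$.
\item The arrows entering $U$ are the $b_i$ with $i$ even on the two backward rays of $a$, and those leaving $U$ are the $b_i$ with $i$ odd.
\item The two rays together form an embedded line in the dual graph. In particular, a zigzag flow passes through each face at most once.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\epsilon(w)=\kappa(u,u',w)$. Since $\bar aa=\ell$, we have $\epsilon(w)\in\{0,1\}$. Computing $a\,m_{u',t(c)}\,c$ in two ways gives
\[
\kappa(u',t(c),h(c))-\kappa(u,t(c),h(c))=\epsilon(t(c))-\epsilon(h(c)),
\]
which is (1). Note that $u'\in U$ and $u\notin U$.

By (1), a $u'$-tight path never enters $U$, and a $u$-tight path never leaves it. So every vertex of $U$ is joined to $u'$ inside $U$, and every other vertex is joined to $u$ outside $U$. Both sets are infinite by Lemma \ref{tight}(1). Each face contains zero or two arrows that enter or leave $U$. The duals of these arrows therefore form a properly embedded $1$-manifold in the plane $\tS$. Its complement has exactly two components, both unbounded, so it is a single line. To prove (2) and (3) it remains to show that this line follows both rays.

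We use induction along a ray. We have $b_0\in\PM_{u'}\setminus\PM_u$. The arrow $b_1$ ends at $u$ and shares a face with $b_0$, so $b_1\in\PM_u\setminus\PM_{u'}$. Now let $i$ be odd, with $b_i\in\PM_u\setminus\PM_{u'}$ and $b_{i-1}\in\PM_{u'}$. Then $v=t(b_i)$ lies in $U$. The face with corner $(b_i,b_{i-1})$ has at least three sides, so the arrow preceding $b_i$ in it is $u'$-tight.

Suppose $b_{i+1}$ were $u'$-tight too. By Lemma \ref{tight}(2), all arrows starting at $v$ other than $b_i$ would lie in $\PM_{u'}$. They do not enter $U$, so they would lie in $\PM_u$, as $b_i$ does. This contradicts Lemma \ref{tight}(1). Hence $b_{i+1}\in\PM_{u'}$, and $b_{i+1}\notin\PM_u$ because it shares a face with $b_i$. For even $i\geq2$, exchange $u$ with $u'$ and $U$ with its complement.
\end{proof}

Along a backward ray, let $r_i$ be the nontrivial path for which $b_{i+1}b_ir_i$ is the boundary of a face. Its arrows are tight for both $u$ and $u'$. So for even $s$,
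\begin{equation}\label{anti}
m_{h(a),h(b_s)}=r_0r_2\cdots r_{s-2},\qquad m_{t(a),t(b_s)}=r_1r_3\cdots r_{s-1}.
\end{equation}
If $s$ is the length of the zigzag cycle, these project to its two \textbf{antizigzag cycles}. By \eqref{anti}, all powers of an antizigzag cycle are minimal.

\subsection{Curved modules and Hochschild cohomology}

Let $w$ be a central element of an algebra $A$. A \textbf{curved module} is a $\Z/2$-graded $A$-module with an odd endomorphism $d$ such that $d^2=w$. A module killed by $w$ is a curved module with $d=0$. A \textbf{matrix factorization} is a curved module that is finitely generated and projective. An arrow $a$ gives the matrix factorization
\[
M_a=\big(Jt(a)\rightleftarrows Jh(a)\big)
\]
of $\ell$, whose maps are right multiplication by $a$ and by $\bar a$.

The absolute derived category $D(A,w)$ is the quotient of the homotopy category of curved modules by the thick subcategory generated by totalizations of short exact sequences \cite{Pos}. There are no nonzero morphisms from a projective curved module to this subcategory. So the homotopy category of projective curved modules embeds fully faithfully in $D(A,w)$. If one of the two components $d_1$ of the differential of $X$ is injective, then
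\begin{equation}\label{coker}
X\cong\operatorname{coker}d_1\quad\text{in }D(A,w),\text{ up to shift},
\end{equation}
because the kernel of the projection is contractible. A \textbf{curved bimodule} is a curved module for $(J^e,\ell\otimes1-1\otimes\ell)$. Examples are $J$ itself and $X\otimes Y^\vee$, where $X,Y$ are matrix factorizations and $Y^\vee=\Hom_J(Y,J)$.

The Hochschild cochains of $J$ carry the usual differential $d$, of degree $1$, and the operator $d_\ell=\pm\{\ell,-\}$ of degree $-1$, which inserts $\ell$. The cohomology of $d+d_\ell$ on the direct \emph{sum} of the cochain spaces is $HH^*_c(J,\ell)$. The direct \emph{product} of the chain spaces gives the Borel--Moore homology $HH^{BM}_*(J,\ell)$ in the same way. These definitions apply also to dg categories, whose ordinary Hochschild (co)homology uses the opposite totalizations. By \cite[\S2.6]{PP},
\begin{equation}\label{PPiso}
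HH^*_c(J,\ell)\cong HH^*_c(\M),\qquad HH_*^{BM}(J,\ell)\cong HH^{BM}_*(\M).
\end{equation}
These isomorphisms come from full embeddings of the two curved categories in a third. They therefore respect cup and cap products and the Connes differential $B$.

Call a complex $(C,d)$, bounded below, with an anticommuting square-zero operator $d_\ell$ of degree $-1$ a \textbf{mixed complex}. Its \textbf{total cohomology} is that of $(\bigoplus_iC^i,d+d_\ell)$. If $(C,d)$ is acyclic, the total cohomology vanishes, by induction on the top degree of a cocycle. Thus quasi-isomorphisms of mixed complexes preserve total cohomology.

\section{A resolution of the diagonal}

\subsection{The cellular complex}

Let $\sigma$ be a vertex, arrow or face of $\Q$. Let $H_\sigma$ be the category of all paths in $\tQ$ between the vertices of a lift of $\sigma$. It is the path algebra of an oriented cycle. For a face, the cycle is the boundary. For an arrow $a$, it consists of $a$ and $\bar a$. For a vertex, it is the single loop $\ell$. In each case, going once around the cycle gives $\ell$. There is a functor $H_\sigma\to J$, and we set
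\[
J_\sigma=J\otimes_{H_\sigma}J.
\]

Fix a vertex $u$ of $\tQ$ and a lift $\tilde\sigma$. The numbers $\kappa(u,t(c),h(c))$ add up to $1$ around the cycle of $\tilde\sigma$. So the right $H_\sigma$-module $\bigoplus_{v\in\tilde\sigma}\Lambda m_{uv}$ is indecomposable projective, generated at the head of the one step of the cycle that is not tight. The same holds for paths out of $\tilde\sigma$. Hence $J$ is projective over $H_\sigma$ on both sides, and induction from $H_\sigma$ to $J$ is exact.

Inclusions of cells induce maps between the bimodules $J_\sigma$. Give $J_v\to J_a$ the sign $+$ at the head of $a$ and $-$ at the tail, and give $J_a\to J_F$ the sign of $F$.

\begin{thm}\label{resolution}
With these maps and the multiplication $J_F\to J$, the sequence of bimodules
\[
0\longrightarrow\bigoplus_{v\in\Q_0}J_v\longrightarrow\bigoplus_{a\in\Q_1}J_a\longrightarrow\bigoplus_{F\in\Q_2}J_F\longrightarrow J\longrightarrow0
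\]
is exact.
\end{thm}

\begin{proof}
The sequence splits according to homotopy classes of paths, so fix vertices $u,w$ of $\tQ$. In the corresponding summand, each cell $\tilde\sigma$ of $\tQ$ contributes
\[
\Big(\bigoplus_{v\in\tilde\sigma}\Lambda m_{uv}\Big)\otimes_{H_\sigma}\Big(\bigoplus_{v\in\tilde\sigma}\Lambda m_{vw}\Big).
\]
The first factor is indecomposable projective, so this is a free $\Lambda$-module of rank one. Multiplication identifies it with $\ell^{k(\tilde\sigma)}\Lambda m_{uw}$, where $k(\tilde\sigma)=\min_{v\in\tilde\sigma}\kappa(u,v,w)$.

Fix $k\geq0$ and let $I=\{v\mid\kappa(u,v,w)\le k\}$. The coefficients of $\ell^km_{uw}$ form the augmented chain complex of a subcomplex $Y$ of the cell decomposition of $\tS$ dual to $\tQ$. Namely, $Y$ is the union of the closed $2$-cells $v^*$ with $v\in I$. We must show that $Y$ is acyclic.

The set $I$ consists of the vertices on representatives of $\ell^km_{uw}$. Hence $Y$ is nonempty and connected. Also $H_2(Y)=0$, since $Y$ lies in a plane.

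A $1$-cycle in $Y$ is the boundary of a finite chain $\sum n_vv^*$ in $\tS$. If both ends $v,v'$ of an arrow lie outside $I$, then its dual edge is not in $Y$, so $n_v=n_{v'}$. Along a $u$-tight arrow the function $\kappa(u,-,w)$ does not decrease. By Lemma \ref{tight}(1), every $v\notin I$ is therefore the start of an infinite path of distinct vertices outside $I$. This forces $n_v=0$. So the chain lies in $Y$, and $H_1(Y)=0$.
\end{proof}

\begin{prop}\label{diagonal}
In the absolute derived category of curved bimodules, $J$ lies in the triangulated subcategory generated by the objects $M_a\otimes M_b^\vee$, where $a,b\in\Q_1$.
\end{prop}

\begin{proof}
By Theorem \ref{resolution} it suffices to treat each $J_\sigma$. Let $e$ be a vertex of $H=H_\sigma$. The ideal $HeH=He\otimes_\Lambda eH$ is the cokernel of the injective endomorphism $\ell\otimes1-1\otimes\ell$ of $He\otimes eH$. By \eqref{coker}, it is isomorphic to the curved bimodule with maps $\ell\otimes1-1\otimes\ell$ and $1$, which is contractible. Hence $H\cong H/HeH$ in the absolute derived category.

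The bimodule $H/HeH$ is zero if $\sigma$ is a vertex. In general it is finite-dimensional, and is filtered by products of a simple left module and a simple right module, each supported at a vertex. These simple modules are the cokernels of multiplication by single steps of the cycle. After induction to $J$, they become cokernels of maps in some $M_a$ and some $M_b^\vee$. Since induction is exact, \eqref{coker} shows that $J_\sigma$ is a finite iterated extension of shifts of the objects $M_a\otimes M_b^\vee$.
\end{proof}

\subsection{Generation and the two kinds of Hochschild cohomology}

\begin{proof}[Proof of Theorem \ref{generation}]
Let $X$ be a matrix factorization. The functor $-\otimes_JX$ from curved bimodules to curved modules is exact. By Proposition \ref{diagonal}, $X$ lies in the triangulated subcategory of $D(J,\ell)$ generated by the objects $M_a\otimes\Hom_J(M_b,X)$. The second factor is a complex of vector spaces, so each of these is homotopy equivalent to a direct sum of shifts of $M_a$.

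All these objects belong to the homotopy category of projective curved modules, which is a full subcategory of $D(J,\ell)$ and has arbitrary direct sums. In it, $X$ and the $M_a$ are compact. A compact object in the localizing subcategory generated by a set of compact objects lies in their thick closure \cite[Lemma 2.2]{Neeman}. Thus $mf(\Q)$ split-generates $\cC=\M$.

Proposition \ref{diagonal} also verifies the ``resolution of the diagonal'' criterion of Polishchuk and Positselski \cite[\S3]{PP} for the comparison maps to be isomorphisms. We recall the argument. A curved bimodule $L$ gives the dg $\cC$-bimodule $L_\cC(X,Y)=\Hom_J(X,L\otimes_JY)$. This construction is exact, sends $J$ to the diagonal, and sends $M_a\otimes M_b^\vee$ to a representable bimodule. The two totalizations of the bar complex give natural maps
\[
\Ext^{II}_{\cC^e}(L_\cC,\cC)\to\Ext_{\cC^e}(L_\cC,\cC),\qquad
\Tor^{\cC^e}(L_\cC,\cC)\to\Tor^{\cC^e,II}(L_\cC,\cC),
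\]
where $II$ denotes the functors of the second kind. For $L=J$ these are the maps in the theorem. All four functors turn cones and short exact sequences into long exact sequences, so they are (co)homological functors on the absolute derived category. Both maps are isomorphisms for representable bimodules, by the Yoneda lemma. By Proposition \ref{diagonal} they are isomorphisms for $L=J$.
\end{proof}

\section{Hochschild cohomology of the category of matrix factorizations}

By \eqref{PPiso} and Theorem \ref{generation}, we may take $\cH=HH^*_c(J,\ell)$.

\subsection{A Mayer--Vietoris sequence}

For a cell $\sigma$, let $C^*(\sigma)$ be the mixed complex of Hochschild cochains of $H_\sigma$ with values in $J$, and let $T(\sigma)$ be its total cohomology. Restriction of cochains gives a sequence of mixed complexes
\begin{equation}\label{cech}
C^*(J)\longrightarrow\bigoplus_FC^*(F)\longrightarrow\bigoplus_aC^*(a)\longrightarrow\bigoplus_vC^*(v).
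\end{equation}
Induction is exact, so the bar resolution of $H_\sigma$ induces a projective resolution of $J_\sigma$. The sequence \eqref{cech} is obtained by applying $\Hom_{J^e}(-,J)$ to these resolutions. By Theorem \ref{resolution}, its totalization is acyclic for the Hochschild differential, and hence has zero total cohomology.

We will see that $T(v)=0$. There is thus a long exact sequence
\begin{equation}\label{MV}
\cdots\longrightarrow\cH\longrightarrow\bigoplus_{F\in\Q_2}T(F)\xrightarrow{\ \partial\ }\bigoplus_{a\in\Q_1}T(a)\xrightarrow{\ \delta\ }\cH\longrightarrow\cdots
\end{equation}
in which $\delta$ is odd. Restriction of cochains is multiplicative, so this is a sequence of $\cH$-modules, and each map $\cH\to T(\sigma)$ is a ring homomorphism.

\subsection{The contribution of a cell}

Lift $\sigma$ to $\tQ$. Write its cycle as $a_i:v_i\to v_{i+1}$, $i\in\Z/n$. As an $H_\sigma$-bimodule, $J$ is the direct sum over $\gamma\in\pi_1$ of the spans of the paths from $\sigma$ to $\gamma\sigma$. Since $H_\sigma$ is the path algebra of a finite quiver, it has a resolution of length one by finitely generated projective bimodules. So $T(\sigma)=\bigoplus_\gamma T(\sigma,\gamma)$, and we may replace $C^*(\sigma)$ by the mixed subcomplex consisting of the $0$-cochains and the derivations. On a derivation $D$, the operator $d_\ell$ is $D\mapsto\pm D(\ell)$.

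Fix $\gamma$, and put $m_i=m_{v_i,\gamma v_i}$ and $m_i'=m_{v_i,\gamma v_{i+1}}$. Call $a_i$ \textbf{marked} if $m_i\cdot\gamma a_i$ is not minimal.

\begin{lem}\label{local}
Let $c$ be the number of marked steps.
\begin{enumerate}
\item If $c=0$, then $T(\sigma,\gamma)$ is even and one-dimensional, spanned by $\sum_im_i$.
\item If $c\geq1$, then $T(\sigma,\gamma)$ is odd of dimension $c-1$. Its elements are uniquely represented by the derivations with $D(a_i)=\lambda_im_i'$, where $\lambda_i\in\C$ vanishes for unmarked $a_i$ and $\sum\lambda_i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose invertible paths $\zeta_i:v_i\to\gamma v_i$ in $J[\ell^{-1}]$ with $\zeta_i\cdot\gamma a_i=a_i\zeta_{i+1}$. This is possible because $\ell$ is central. Write $m_i=\ell^{f_i}\zeta_i$ and $m_i'=\ell^{f_i'}a_i\zeta_{i+1}$. Then $f_i'\le f_{i+1}$, and $f_i-f_i'$ is $1$ if $a_i$ is marked and $0$ otherwise.

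Grade the cochains by the exponent $k$ of $\ell$ in these expressions. In degree $k$, the complex with differential $d$ is the compactly supported cochain complex of an open subset $O_k$ of the cycle. This subset consists of the vertices with $f_i\le k$ and the open edges with $f_i'\le k$. A derivation with $D(a_i)=\lambda_i\ell^ka_i\zeta_{i+1}$ satisfies
\begin{equation}\label{Dell}
D(\ell)=\Big(\sum_i\lambda_i\Big)\,\ell^{k+1}\sum_j\zeta_j.
\end{equation}
Let $k_0=\min f_i'$. Applying \eqref{Dell} to a derivation of degree $k_0$ supported on one step shows that $f_j\le k_0+1$ for all $j$. So $O_k$ is empty for $k<k_0$ and is the whole circle for $k>k_0$. Whenever $O_k$ is the circle, \eqref{Dell} maps $H^1_c(O_k)$ isomorphically to $H^0_c(O_{k+1})$.

If $c=0$, then $f_i=f_i'\le f_{i+1}$ for all $i$. All these numbers therefore equal $k_0$, and $O_{k_0}$ is the circle. Only $H^0_c(O_{k_0})$ survives, which proves (1).

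If $c\geq1$, the marked steps are the edges of $O_{k_0}$ whose tails are missing. So $O_{k_0}$ consists of $c$ open arcs, each beginning with a marked step. Only the kernel of the sum map $H^1_c(O_{k_0})=\C^c\to H_c^0(O_{k_0+1})=\C$ survives, which proves (2).
\end{proof}

For a vertex, the single step $\ell$ is marked. Hence $T(v)=0$, as claimed above. For an arrow or a face and $\gamma=1$, no step is marked, and $T(\sigma,1)$ is spanned by the unit.

For the cycle of an arrow $a$, the step $a$ is marked if and only if $\gamma a\in\PM_{t(a)}$. The step $\bar a$ is marked if and only if $\gamma a\notin\PM_{h(a)}$. Lemmas \ref{rays} and \ref{local} now give
\begin{equation}\label{arrow}
T(a,\gamma)=\begin{cases}\C\text{ in the parity of }s&\text{if }\gamma a=b_s\text{ on a backward ray of }a,\\0&\text{otherwise.}\end{cases}
\end{equation}

Now let $F$ be a face and $\gamma\neq1$. Call $(i,j)$ a \textbf{passage} if a zigzag flow runs through the corner of $\gamma F$ at $\gamma v_j$, and later through the corner of $F$ at $v_i$.

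\begin{lem}\label{face}
There is at most one passage, and $T(F,\gamma)=0$ except in the following cases.
\begin{enumerate}
\item If $(i,i)$ is a passage, then $T(F,\gamma)$ is even and one-dimensional. It restricts isomorphically to $T(a_{i-1},\gamma)$ and to $T(a_i,\gamma)$.
\item If $(i,i+1)$ is a passage, then $T(F,\gamma)$ is odd and one-dimensional. It restricts isomorphically to $T(a_i,\gamma)$.
\end{enumerate}
In both cases $T(a_k,\gamma)=0$ for the other arrows $a_k$ of $F$.
\end{lem}

\begin{proof}
Define $e:\Z/n\to\Z/n$ by $\gamma a_{e(k)}\in\PM_{v_k}$. Then $a_k$ is marked if and only if $e(k)=k$. By Lemma \ref{rays}, $e(k)\neq e(k+1)$ if and only if a backward ray of $a_k$ passes through $\gamma F$. This happens if and only if there is a passage $(i,j)$ with $i=k$ or $i=k+1$.

Let $(i,j)$ be a passage. The faces $F$ and $\gamma F$ have the same sign, so $\gamma a_j$ precedes $a_i$ on the flow by an even number of steps. Lemma \ref{rays}, applied to $a_i$ and to $a_{i-1}$, gives
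\[
e(i-1)=e(i+1)=j,\qquad e(i)=j-1.
\]
Since $n\geq3$, these equations exclude passages at two adjacent vertices of $F$. So $e$ takes a single value $j$ at all vertices without a passage, and every passage uses the corner of $\gamma F$ at $\gamma v_j$. The flow through that corner meets $F$ at most once. Hence there is at most one passage.

If there is no passage, then $e$ is constant and $c=1$. If $(i,j)$ is the passage, then $a_j$ is marked unless $j=i$, the step $a_i$ is marked if $j=i+1$, and there are no other marked steps. So $c=0$ for $j=i$, $c=2$ for $j=i+1$, and $c=1$ otherwise. Lemma \ref{local} gives $T(F,\gamma)$.

The space $T(a_k,\gamma)$ is nonzero and even exactly when $e(k+1)=k\neq e(k)$. It is nonzero and odd exactly when $e(k)=k\neq e(k+1)$. This singles out the stated arrows. In case (1), the generator $\sum m_k$ restricts to the generators. In case (2), the generator has $D(a_i)=m_i'$ and $D(\ell)=0$. Its restriction is the generator of $T(a_i,\gamma)$ described in Lemma \ref{local}(2).
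\end{proof}

\subsection{The cohomology ring}

Let $a$ be an arrow, let $\pm$ be one of its two backward rays, and let $n\geq1$. The $n$th power of the backward period of the ray is a deck transformation $\gamma$ with $\gamma a=b_s$ and $s$ even. Conversely, every $\gamma\neq1$ with $\gamma a=b_s$ and $s$ even preserves the flow, and so arises in this way. By \eqref{anti}, the generator of $T(a,\gamma)$ is $z_\pm^n$, where $z_\pm$ is the generator for $n=1$.

\begin{lem}\label{edgering}
As a ring, $T(a)^{\ev}=\C[z_+,z_-]/(z_+z_-)$.
\end{lem}

\begin{proof}
By \eqref{arrow}, the unit and the positive powers of $z_\pm$ form a basis. It remains to show that $z_+z_-=0$; the other order is symmetric. Let $z_+$ and $z_-$ belong to $\gamma$ and $\gamma'$, with $\gamma a=b_s$ on the first ray. The product is a $0$-cochain belonging to $\gamma\gamma'$. If its class is nonzero, then by Lemma \ref{local} its components are minimal paths and $T(a,\gamma\gamma')$ is even. The latter means that $\gamma\gamma'a$ enters the set $U$ of Lemma \ref{rays}.

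The component at $h(a)$ is $r_0r_2\cdots r_{s-2}$ followed by the antizigzag along the other backward ray of $b_s$. That ray begins in the face with corner $(b_s,b_{s-1})$, so this antizigzag begins with $b_{s-1}$, which leaves $U$. A minimal path from $h(a)$ cannot enter $U$ again. But our path ends at $h(\gamma\gamma'a)\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\partial$ is bijective on odd parts. By Lemma \ref{face}, the odd part of the source has a basis indexed by the pairs $(F,\gamma)$ with a passage $(i,i+1)$, up to deck transformations. Such a basis element maps to a generator of $T(a_i,\gamma)$. Conversely, suppose $T(a,\gamma)$ is odd, so that $\gamma a=b_s$ with $s$ odd on exactly one backward ray of $a$. The face $F$ with corner $(b_1,b_0)$ on this ray has a passage $(i,i+1)$ with $a_i=a$. The other face of $a$ has no such passage, since that would put $\gamma a$ on the other ray. This proves the claim. The sequence \eqref{MV} becomes
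\[
0\longrightarrow\cH^{\ev}\longrightarrow\bigoplus_FT(F)^{\ev}\xrightarrow{\ \partial\ }\bigoplus_aT(a)^{\ev}\xrightarrow{\ \delta\ }\cH^{\od}\longrightarrow0.
\]

The terms with $\gamma=1$ form the cellular cochain complex of $G$. They contribute the unit and $H^1(G,\C)=H^1(S,\C)$.

Let $\gamma\neq1$. A passage $(i,i)$ means that $\gamma$ is a positive power of the backward period of the flow through the corner at $v_i$. So $T(F)^{\ev}$ has one further basis element for each corner of $F$ and each $n\geq1$. By Lemma \ref{face}(1), it restricts to $z^n$ on the two arrows of the corner, where $z$ belongs to the flow through the corner. Therefore, for each $j$ and $n$, these terms form the cochain complex of a circle, whose vertices are the corners of $Z_j$ and whose edges are the successive arrows of $Z_j$.

Each circle contributes an even class $x_{j,n}$ and an odd class $y_{j,n}$. The restriction of $x_{j,n}$ to $T(a)$ is the sum of $z_\pm^n$ over those rays of $a$ that cover $Z_j$. We normalize $y_{j,n}$ to be $\delta(z^n)$ at any zig of $Z_j$. It then equals $-\delta(z^n)$ at any zag.

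The ring homomorphism $\cH\to\prod_aT(a)$ is injective on $\cH^{\ev}$. With $x_j=x_{j,1}$, Lemma \ref{edgering} gives $x_{j,n}=x_j^n$ and $x_ix_j=0$ for $i\neq j$. The same homomorphism kills $\cH^{\od}$, which is the image of $\delta$. So the product of two odd classes is an even class with zero restriction, and vanishes.

Finally, $\delta$ is $\cH$-linear. Applying it to $x_i\cdot z^n$ gives $x_iy_{j,n}=\delta_{ij}y_{j,n+1}$. Applying it to the product of $x_j$ with a $1$-cochain $\alpha$ on $G$ gives $x_j\alpha=\langle\alpha,Z_j\rangle y_{j,1}$.
\end{proof}

\subsection{Batalin--Vilkovisky structure}

Since $HH_i(J)=0$ for $i\geq4$, the volume class $\omega_0$ extends to an odd Borel--Moore cycle $\omega$, by successively adding chains of degrees $5,7,\dots$. The map
\[
-\cap\omega:\cH\longrightarrow HH_*^{BM}(J,\ell)
\]
is an isomorphism. To see this, write both complexes as Laurent series in a variable $q$ of degree $2$, with differential $d+qd_\ell$. Then the map is defined over $\C[[q]]$ and reduces modulo $q$ to Van den Bergh duality. The BV operator of $\cH$ is the transport of $B$ along this isomorphism.

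\begin{proof}[Proof of Corollary \ref{BV}]
The Morita equivalence follows from Theorems \ref{mirror} and \ref{generation}. By \eqref{PPiso} and Theorem \ref{generation}, it identifies $\cH$ and $HH^{BM}_*(J,\ell)$ with the Hochschild cohomology and homology of $\cW(S)$, compatibly with $\cup$, $\cap$ and $B$.

We use the following results of Ganatra, which apply to $S$ because it is a Weinstein manifold \cite{CDGG}. The closed-open map $SH^*(S)\to HH^*(\cW(S))$ is a ring isomorphism, and the open-closed map $OC:HH_*(\cW(S))\to SH^*(S)$ is an odd isomorphism of $SH^*(S)$-modules \cite{Gan12}. Moreover, $OC$ takes $B$ to the BV operator \cite{Gan23}. Thus the BV operator of $SH^*(S)$ is the transport of $B$ along capping with $\omega'=OC^{-1}(1)$.

The odd classes $\omega$ and $\omega'$ each freely generate the Hochschild homology over $\cH$. They therefore differ by a unit of $\cH^{\ev}$. By Theorem \ref{main} every such unit is a scalar, so the two BV operators agree.
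\end{proof}

\section{Hochschild cohomology of the Jacobi algebra}

In this section $g\geq2$.

\subsection{Gradings}

The invertible paths of $J[\ell^{-1}]$ form a groupoid, whose vertex group $\Gamma$ is a central extension
\[
1\longrightarrow\langle\ell\rangle\longrightarrow\Gamma\longrightarrow\pi_1\longrightarrow1.
\]
The boundary of every face equals $\ell$. So the class of this extension, evaluated on $\Sigma$, is up to sign the number of positive faces minus the number of negative faces. Thus $\Gamma$ is the fundamental group of the circle bundle over $\Sigma$ with this Euler number. By the Gysin sequence, its Betti numbers are $1,b,b,1$.

Hochschild chains of $J$ are graded by the conjugacy classes of $\Gamma$. A cochain is homogeneous if its values differ from the product of its arguments by loops in one conjugacy class. The algebras $J$ and $H_\sigma$ have finite homogeneous resolutions by finitely generated projective bimodules. So we may replace every cochain complex in \eqref{cech} by the span of its homogeneous cochains.

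Fix $\gamma\neq1$ in $\pi_1$ and a lift $\hat\gamma\in\Gamma$. The centralizer of $\gamma$ is an infinite cyclic group $\langle\gamma_0\rangle$, whose preimage in $\Gamma$ is $\Z^2$. The conjugacy classes of $\Gamma$ over $[\gamma]$ are therefore the distinct classes of $\hat\gamma\ell^k$, $k\in\Z$. We call $k$ the \textbf{level}.

The levels of closed paths in $[\gamma]$ are bounded below. Indeed, let $p$ and $p'$ be closed paths in the classes of $\hat\gamma\ell^k$ and $\hat\gamma^{-1}\ell^{k'}$. Joining $p^r$ and $p'^r$ by two fixed paths gives a contractible closed path $\ell^{r(k+k')+C}$ for every $r\ge1$, with $C$ independent of $r$. So $k\geq-k'$. We choose $\hat\gamma$ so that the least level of a closed path is $0$.

If $p$ has level $k>0$, then $p^r$ is not minimal for large $r$. For it has level $rk$ with respect to $\hat\gamma^r$, whereas the $r$th power of a closed path of level $0$, joined to the base point of $p$ by two fixed paths, has bounded level. In particular, by \eqref{anti}, any power of an antizigzag cycle that lies in $[\gamma]$ has level $0$.

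\subsection{Central elements modulo the potential}

A central element of $J$ or $J/\ell J$ in the class $[\gamma]$ lifts to a family $z_v:v\to\gamma v$, indexed by the vertices of $\tQ$, such that
\begin{equation}\label{natural}
z_v\cdot\gamma p=p\,z_w\qquad\text{for every path }p:v\to w.
\end{equation}
Its support is finite modulo $\langle\gamma\rangle$. In $J$ itself, \eqref{natural} forces the support to be empty or all of $\tQ_0$. As $\tQ_0/\langle\gamma\rangle$ is infinite, $HH^0(J)$ has no component in $[\gamma]$.

\begin{lem}\label{center}
A nonzero homogeneous central element of $J/\ell J$ in the class $[\gamma]$ has level $0$.
\end{lem}

\begin{proof}
Let $(z_v)$ be a nonzero family satisfying \eqref{natural} modulo $\ell$, with support $V$ finite modulo $\langle\gamma\rangle$. For $v\in V$, the element $z_v$ is a nonzero multiple of $m_{v,\gamma v}$. Fix $v\in V$. We claim that $m_{v,\gamma v}\cdot\gamma m_{v,\gamma v}$ is minimal.

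By Lemma \ref{tight}(1), there is an infinite $v$-tight path $\gamma w_0,\gamma w_1,\dots$ with $w_0=v$. The $w_i$ are distinct, and
\begin{equation}\label{extend}
m_{v,\gamma v}\cdot\gamma m_{v,w_i}\ \text{ is minimal for all }i.
\end{equation}
By \eqref{natural}, all $w_i$ lie in $V$. So the image of the path $(w_i)$ in the cylinder $\tS/\langle\gamma\rangle$ repeats a vertex. The first repetition gives a noncontractible simple closed curve, which must generate the fundamental group of the cylinder. Hence $w_i=\gamma w_j$ for some $i$ and $j$. Now \eqref{extend} for $j$ shows that $m_{v,w_i}=m_{v,\gamma v}\cdot\gamma m_{v,w_j}$. Substituting this in \eqref{extend} for $i$ proves the claim.

It follows that the family $z_v\cdot\gamma z_v$ has the same support $V$. It satisfies \eqref{natural} for $\gamma^2$, so the argument can be repeated. The closed path $m_{v,\gamma v}$ thus has minimal $2^r$th powers for all $r$, and its level is $0$.
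\end{proof}

\subsection{Noncontractible classes}

Let $P_i$ be the component of $HH_i(J)$ in the class $[\gamma]$, and let $P_i(k)$ be its part of level $k$. Then $P_i(k)=0$ for $k<0$. The volume class is homogeneous of class $\ell$, as one sees from the last term of $\mathbb P$. So duality identifies $P_i(k)$ with the part of $HH^{3-i}(J)$ of level $k-1$. In particular $P_3=0$.

We use the standard identities of the Hochschild calculus \cite{TT}. The Lie derivative $\lambda=B\ell-\ell B$ is $\Lambda$-linear, anticommutes with $B$, and maps $P_i(k)$ to $P_{i+1}(k+1)$. Under duality it corresponds to $\pm d_\ell$, because $\lambda\omega_0\in HH_4(J)=0$.

Let $\mu$ be the number of pairs $(j,n)$ such that the $n$th power of an antizigzag cycle of $Z_j$ lies in $[\gamma]$. Let $c\in P_0(0)$ be the class of any closed path of level $0$.

\begin{prop}\label{noncontractible}
The torsion submodule $N_\gamma$ of $P_0$ has dimension $\mu$ and is killed by $\ell$. The operator $B$ is injective on it, $\ell BN_\gamma=0$, and
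\[
P_0=\Lambda c\oplus N_\gamma,\qquad P_1=\Lambda\,Bc\oplus\Lambda\,\lambda c\oplus BN_\gamma,\qquad P_2=\Lambda\,\lambda Bc.
\]
The four displayed cyclic modules are free.
\end{prop}

\begin{proof}
\emph{Step 1: the information in $\cH$.} Give a cochain of Hochschild degree $i$ and level $k$ the weight $i+2k$. Both $d$ and $d_\ell$ have weight $1$. By the proof of Theorem \ref{main}, the component of $\cH^{\od}$ in $[\gamma]$ has a basis of $\mu$ classes $y_{j,n}=\delta(z^n)$. They have weight $1$, since $z^n$ is a $0$-cochain of level $0$.

The spectral sequence of the mixed complex $C^*(J)$ starts from $HH^*(J)$ with differential $d_\ell$ and converges to $\cH$. Its later differentials lower the Hochschild degree by at least $3$. They vanish in the class $[\gamma]$, where only the degrees $1,2,3$ occur. So the component of $\cH^{\od}$ has the same graded dimension as $\ker(\lambda|_{P_0})\oplus P_2/\lambda P_1$. Here $P_0(k)$ has weight $2k+1$ and $P_2(k)$ has weight $2k-1$. We conclude that
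\begin{equation}\label{count}
\ker(\lambda|_{P_0})\subset P_0(0),\qquad \dim\ker(\lambda|_{P_0})+\dim\big(P_2(1)/\lambda P_1(0)\big)=\mu,
\end{equation}
and that $P_2(0)=\lambda P_1(-1)=0$.

\emph{Step 2: $P_2$ is torsion-free.} Consider $0\to J\xrightarrow{\ell}J\to J/\ell J\to0$. The kernel of $\ell$ on $HH^1(J)$ is the image of the center of $J/\ell J$ under the connecting map, which lowers the level by $1$. By Lemma \ref{center}, the component of this kernel in $[\gamma]$ has level $-1$. It thus corresponds to a subspace of $P_2(0)=0$.

\emph{Step 3: localization.} A closed path in $[\gamma]$ lifts uniquely to a closed path of class $\gamma$ in the cylinder $\tS/\langle\gamma_0\rangle$. So $P_*$ is also the component of class $\gamma$ in the Hochschild homology of the Jacobi category of this cylinder. After inverting $\ell$, that category is Morita equivalent to $\C[t^{\pm1},\ell^{\pm1}]$, where $t$ lifts $\gamma_0$. Hochschild homology commutes with central localization \cite{Bry}.

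Write $\gamma=\gamma_0^m$. By the Hochschild--Kostant--Rosenberg theorem, $P_*[\ell^{-1}]$ is the space of differential forms in $t,\ell$ of degree $m\neq0$ in $t$. The operator $B$ becomes the de Rham differential, $\lambda$ becomes wedge product with the differential of $\ell$, and $c$ becomes a monomial. So $c$ and $\lambda Bc$ freely generate $P_0[\ell^{-1}]$ and $P_2[\ell^{-1}]$, the elements $Bc$ and $\lambda c$ freely generate $P_1[\ell^{-1}]$, and $\lambda$ is injective on $P_0[\ell^{-1}]$.

Comparing levels, we obtain $P_0=\Lambda c\oplus N_\gamma$. By Step 2 and the vanishing of $P_2(k)$ for $k\le 0$, we also obtain $P_2=\Lambda\,\lambda Bc$. In particular, the second term in the dimension formula \eqref{count} is zero.

\emph{Step 4: the torsion.} Choose a $1$-cocycle on the cylinder with value $1$ on $\gamma$. It grades the Jacobi category, and $\ell$ has degree $0$. Let $\iota$ be the cap product with the Euler derivation of this grading. On $P_*$ it is $\Lambda$-linear and satisfies
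\[
\iota^2=0,\qquad\iota B+B\iota=1,\qquad\iota\lambda+\lambda\iota=0.
\]
Since $P_3=0$, it follows that $B$ is injective on $P_0$, that $\iota$ is injective on $P_2$, and that $P_1=BP_0\oplus\iota P_2$. It also follows that $\lambda P_0\subset\ker(\iota|_{P_1})=\iota P_2$.

The module $\iota P_2$ is torsion-free, so $\lambda N_\gamma=0$. By Step 3, $\ker(\lambda|_{P_0})\subset N_\gamma$. Hence $N_\gamma=\ker(\lambda|_{P_0})$. By \eqref{count}, it has dimension $\mu$ and lies in level $0$, so $\ell N_\gamma=0$. The identity $\ell B=B\ell-\lambda$ gives $\ell BN_\gamma=0$.

Finally, $\iota P_2$ is free on a generator of level $1$ and contains $\lambda c\neq0$, so it equals $\Lambda\,\lambda c$. The formula
\begin{equation}\label{Bformula}
B(\ell^kc)=\ell^kBc+k\ell^{k-1}\lambda c
\end{equation}
now gives the description of $P_1$.
\end{proof}

The Connes differential on $P_*$, and so the BV operator in the class $[\gamma]$, is determined by \eqref{Bformula} together with
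\[
B(\ell^kBc)=k\ell^{k-1}\lambda Bc,\qquad B(\ell^k\lambda c)=-\ell^k\lambda Bc.
\]

\subsection{The contractible class}

\begin{proof}[Proof of Theorem \ref{jacobi}]
Consider the part of $J\otimes_{J^e}\mathbb P$ in the class $\ell^k$. For $k<0$ it is zero, and for $k=0$ it is $\C\Q_0$ in degree $0$. For $k\geq1$ it has one basis element for each generator of $\mathbb P$, namely $\ell^k$ at a vertex, $a\bar a\ell^{k-1}$ for an arrow or a relation, and $\ell\cdot\ell^{k-1}$ for a generator of the last term. It therefore agrees with the corresponding complex for $J[\ell^{-1}]$.

The algebra $J[\ell^{-1}]$ is Morita equivalent to $\C[\Gamma]$. The component of $HH_*(\C[\Gamma])$ in the central class $\ell^k$ is $H_*(\Gamma,\C)$ \cite{Bur}, and multiplication by $\ell$ identifies these components. So the contractible part of $HH_i(J)$ is $\Lambda\oplus(\Lambda/\ell\Lambda)^{\#\Q_0-1}$, $\Lambda^b$, $\Lambda^b$, $\Lambda$ for $i=0,1,2,3$.

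Antizigzag cycles are noncontractible, being minimal and nontrivial. Hence $\bigoplus_{[\gamma]}N_\gamma\cong N$. Adding the components from Proposition \ref{noncontractible} and applying duality completes the proof.
\end{proof}

\subsection{Example: mirrors to punctured spheres}

A dimer is zigzag consistent if all its faces have at least four sides and all its vertices have valence at least four. Indeed, join each vertex of $\tQ$ to the centers of the adjacent faces. The result is a CAT(0) square complex with one square for each arrow. Its hyperplanes are the zigzag flows, which are therefore embedded and cross each other at most once.

Let $g\geq2$ and $n=2g+1$. Glue a positive face $a_1a_2\cdots a_n$ to a negative face $a_n\cdots a_2a_1$. This gives a consistent dimer of genus $g$ with one vertex. Its zigzag cycles are the $a_ia_{i+1}$ for $i\in\Z/n$, and $S$ is a sphere with $n$ punctures. Thus $\cH^{\ev}$ is the ring of functions on the union of the coordinate axes in $\C^n$, and $\cH^{\od}$ is spanned by $\C^{n-1}$ and the $y_{j,r}$ for $1\le j\le n$, $r\geq1$. In Theorem \ref{jacobi} we have $b=n$.

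\subsection{Example: a dimer without perfect matchings}

Take a closed oriented surface tiled by quadrilaterals, five at each vertex, such as a compact quotient of the regular hyperbolic tiling. Its medial graph is a dimer whose positive faces are quadrilaterals and whose negative faces are pentagons. It is consistent by the criterion above. It has more positive faces than negative ones, so it has no perfect matching, and $b=2g$.

The contractible part of $HH^1(J)$ is then generated by the Euler derivations coming from $H^1(\Sigma,\C)$, all of which kill $\ell$. So all of $\Lambda=HH^0(J)$ survives to the cohomology of $(HH^*(J),d_\ell)$. By Theorem \ref{main}, however, the contractible part of $\cH^{\ev}$ is one-dimensional. The spectral sequence from $HH^*(J)$ to $\cH$ therefore has a nonzero higher differential. It degenerates whenever a perfect matching exists \cite[\S5.1]{Wong}, and this example shows that the hypothesis is needed there.

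\end{document}
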